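\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\e}{\varepsilon}

\title{On the Stability of the Bray--Brendle--Neves Splitting Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed $3$-manifold with $\pi_2\neq0$ and scalar curvature at least $2$ contains an essential sphere of area at most $4\pi$. Bray, Brendle, and Neves showed that if the least such area equals $4\pi$, then the universal cover is the round cylinder. Sormani and Xu asked whether this splitting is stable. We prove that it is, after cutting along surfaces of small area. If the least area is $4\pi-\e$, then the universal cover contains a nearly isometric copy of a long round cylinder, up to holes with boundary area $O(\e^2)$, and this exponent is optimal. When the volume is bounded, we obtain measured Gromov--Hausdorff and volume preserving intrinsic flat convergence of the cut manifolds to a compact quotient of the cylinder, passing to finite covers to prevent collapse. The proof is a conformal reduction to an asymptotically flat manifold of mass $O(\e)$.
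\end{abstract}

\maketitle

\section{Introduction}

Since the work of Schoen and Yau, stable minimal surfaces have been a basic tool in the study of scalar curvature. A positive lower bound on the scalar curvature of a $3$-manifold limits the area of such surfaces, and Bray--Brendle--Neves \cite{BBN} determined what happens when the limit is reached:
\begin{quote}\small\em
If a closed $3$-manifold with $\pi_2\neq0$ has scalar curvature at least $2$, then the least area of a homotopically nontrivial sphere is at most $4\pi$. If it equals $4\pi$, then the universal cover is isometric to the round cylinder $\Sp^2\times\R$.
\end{quote}
Must a manifold which almost attains equality be close to a quotient of the cylinder? Sormani \cite[Question 11.6]{Sor} asked for a stability statement of this kind to be formulated and proved. Xu \cite{Xu} showed that almost equality determines the topology, and recorded metric stability as an open question. Recently Ruviaro \cite{Ruv} proved stability for rotationally symmetric metrics and for metrics of nonnegative Ricci curvature. Theorems \ref{thm:main} and \ref{thm:chart} below give an answer with no symmetry assumption and no curvature assumption beyond the scalar bound.

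Two phenomena dictate the form of the answer. A large bubble can be attached through a thin neck at almost no cost, and this defeats intrinsic flat stability even under volume and diameter bounds \cite{Ruv}. Distances along a curve can also be shrunk with almost no loss of scalar curvature, using the drawstrings of Kazaras--Xu \cite{KX}. We therefore use the notion of closeness under which Dong--Song \cite{DS} proved stability of the positive mass theorem: cut along a set of small area, and measure distances within what remains. We begin by fixing the class of manifolds.

\begin{defn}
For a closed connected oriented Riemannian $3$-manifold $(M,g)$ with $\pi_2(M)\ne0$, let $\mathcal A(g)$ be the infimum of the areas of homotopically nontrivial maps $\Sp^2\to M$. The \emph{deficit} of $g$ is $\e(g)=4\pi-\mathcal A(g)$. Given $\e_0>0$, let $\mathcal M(\e_0)$ be the class of such manifolds satisfying the
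\begin{enumerate}[label=(\roman*)]
\item scalar curvature bound: $R_g\geq2$,
\item deficit bound: $\e(g)\leq\e_0$.
\end{enumerate}
\end{defn}

Write $\Cy=\Sp^2\times\R$ for the round cylinder, with points $(\theta,t)$, metric $g_\Cy$, and distance $d$. Set $\Cy_T=\Sp^2\times(-T,T)$. For $O\in SO(3)$ and $L>0$, let $Y_{O,L}$ be the quotient of $\Cy$ by $(\theta,t)\mapsto(O\theta,t+L)$. Each $Y_{O,L}$ has deficit zero. The length metric of a connected open set $E$ is denoted by $d_E$.

\begin{thm}\label{thm:main}
Let $(M_i,g_i)\in\mathcal M(1)$ have uniformly bounded volumes, and suppose $\e(g_i)\to0$. After passing to a subsequence, there are finite covers $\widehat M_i\cong\Sp^2\times\Sp^1$ of $M_i$ and connected open sets $E_i\subset\widehat M_i$ such that $\pi_1(E_i)\to\pi_1(\widehat M_i)$ is onto, $|\partial E_i|\to0$, and
\[
(E_i,d_{E_i})\longrightarrow Y_{O,L}
\]
for some $O$ and $L$, in both the measured Gromov--Hausdorff and the volume preserving intrinsic flat senses.

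If $M_i\cong\Sp^2\times\Sp^1$, one may take $\widehat M_i=M_i$ under either of the following conditions:
\begin{enumerate}[label=(\alph*)]
\item the lengths of noncontractible loops have a uniform positive lower bound;
\item the volumes and Cheeger constants have uniform positive lower bounds.
\end{enumerate}
In case (b), we also have $|M_i\setminus E_i|\to0$.
\end{thm}

Products of $\Sp^2$ with very long or very short circles show why the volume bound and the covers are present. A Cheeger constant bound was used to exclude bubbles by Allen--Bryden--Kazaras \cite{ABK}, and it serves the same purpose in (b). We make no claim about convergence of the uncut manifolds. Theorem \ref{thm:main} rests on the following effective statement, which needs no volume bound.

\begin{thm}\label{thm:chart}
Given $\delta\in(0,1)$ and $T\geq1$, there are $C,\e_0>0$ so that the following holds. For every $(M,g)\in\mathcal M(\e_0)$ there are a connected open set $W\subset\Cy_T$ and a smooth embedding $J$ of a neighborhood of $\overline W$ into the universal cover $\widetilde M$ such that
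\begin{enumerate}[label=(\roman*)]
\item $(1+\delta)^{-1}g_\Cy\leq J^*g\leq(1+\delta)g_\Cy$,
\item $|\partial W\cap\Cy_T|\leq C\e(g)^2$ and $|\Cy_T\setminus W|\leq C\e(g)^3$,
\item $d_W\leq d+\delta$ on $W\times W$.
\end{enumerate}
\end{thm}

The exponent $2$ in (ii) cannot be increased; see Proposition \ref{prop:sharp}.

The proof uses the fact that a half-cylinder is conformal to a punctured Euclidean ball. We cut $\widetilde M$ along a least area sphere and attach the exterior of the unit ball conformally. Minimality of the sphere gives a sharp trace inequality, which shows that the glued conformal class contains a scalar flat metric of mass $O(\e)$. The harmonic function inequality of Bray--Kazaras--Khuri--Stern \cite{BKKS} then provides almost Euclidean coordinates. To return to $g$, we must show that the square of the conformal factor is close to the radius in these coordinates. This is done by a second use of minimality.

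Attaching an asymptotically flat exterior to a compact region goes back to Miao \cite{Mia} and Shi--Tam \cite{ST}. Cutting along a level set of the defect of harmonic coordinates, and then trimming further to control the length metric, is the method of Dong--Song \cite{DS}; we prove the versions needed here. Conformal reductions to their method appear in work of Dong \cite{Don} and Mazurowski--Yao \cite{MY}.

Section \ref{sec:back} collects background and two cutting lemmas. Section \ref{sec:conf} constructs the metric of small mass, and Section \ref{sec:exc} proves Theorem \ref{thm:chart}. In Section \ref{sec:conv} we study the deck transformations and prove Theorem \ref{thm:main}. Section \ref{sec:sharp} shows that the area bound is optimal.

\section{Background}\label{sec:back}

This section records the results we quote and some preliminary facts.

\textbf{Conventions and notations:} $|A|$ denotes the volume of a region, or the two-dimensional Hausdorff measure of a surface, boundary, or level set. A subscript indicates the metric. For $W\subset\Cy_T$, the boundary $\partial W$ is taken relative to $\Cy_T$. Boundaries need not be smooth. We use two standard facts: the perimeter of $W$ is at most $|\partial W|$, and a compact set of area less than $\alpha$ is covered by finitely many open balls whose squared radii sum to at most $C\alpha$.

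We write $\e=\e(g)$. Constants $C,c>0$ are independent of $g$, and $o(1)$ denotes a quantity tending to zero along a sequence with $\e\to0$. Since Theorem \ref{thm:chart} follows from \cite{BBN} when $\e=0$, in Sections \ref{sec:conf} and \ref{sec:exc} we assume that $\e$ is positive and sufficiently small.

\subsection{Least area spheres}
The topology is settled by the following gap theorem.

\begin{thm}\cite[Theorem 1.1]{Xu}
If a closed connected oriented $3$-manifold with $\pi_2\ne0$ is not covered by $\Sp^2\times\Sp^1$, then every metric on it satisfies $\mathcal A(g)\min R_g\leq24\pi\frac{2-\sqrt2}{4-\sqrt2}\approx5.44\pi$.
\end{thm}

Thus a member of $\mathcal M(1)$ is $\Sp^2\times\Sp^1$ or $\mathbb{RP}^3\#\mathbb{RP}^3$. Finite covers do not change the deficit, so from now on we take $M=\Sp^2\times\Sp^1$. Let $\tau$ generate the deck group of $\widetilde M$.

\begin{lem}\label{lem:sphere}
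There is a nonseparating embedded minimal sphere $\Sigma\subset M$ with $4\pi-\e\leq|\Sigma|\leq4\pi$ whose Gauss curvature $K_\Sigma$ satisfies
\begin{equation}\label{eq:stable}
\int_\Sigma|\nabla\zeta|^2+(K_\Sigma-1)\zeta^2\geq0\qquad\text{for all }\zeta\in C^\infty(\Sigma).
\end{equation}
Its lifts $\Sigma_j=\tau^j\Sigma_0$ bound closed half-spaces $H_j=\tau^jH_0\subset H_{j+1}$. For every bounded relatively open set $U\subset H_0$, with boundary $\partial U$ relative to $H_0$,
\begin{equation}\label{eq:min}
|U\cap\Sigma_0|\leq|\partial U|.
\end{equation}
\end{lem}

\begin{proof}
Minimize mass among integral cycles representing a generator of $H_2(M;\mathbb Z)$. The minimizer is a sum of disjoint, embedded, two-sided stable minimal surfaces. The second variation formula and the Gauss equation give \eqref{eq:stable} on each of them. Taking $\zeta=1$, each is a sphere of area at most $4\pi$.

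One of these spheres, $\Sigma$, is homologically nontrivial, so $|\Sigma|\geq\mathcal A(g)$. Being connected and nonseparating, $\Sigma$ represents a generator. It is therefore the whole minimizer. Finally, the boundary of $H_0\setminus U$ in $\widetilde M$ projects to a cycle homologous to $\Sigma$, of mass at most $|\Sigma_0\setminus U|+|\partial U|$. This gives \eqref{eq:min}.
\end{proof}

\subsection{Harmonic coordinates and mass}
An asymptotically flat $3$-manifold with one end and compact minimal boundary has an \emph{exterior region}. This region contains the end, has minimal boundary, and is diffeomorphic to $\R^3$ minus finitely many balls \cite[Lemma 4.1]{HI}.

\begin{thm}\cite[Theorem 1.2 and Section 3.2]{BKKS}\label{thm:BKKS}
Let $N'$ be an exterior region with nonnegative scalar curvature and ADM mass $m$. There are harmonic functions $u^1,u^2,u^3$ on $N'$, with Neumann boundary conditions, which form an asymptotically flat coordinate system near infinity. Each satisfies
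\[
\int_{N'}\frac{|\nabla^2u^k|^2}{|\nabla u^k|}\,dV\leq16\pi m.
\]
In particular, $m\geq0$.
\end{thm}

\subsection{Cutting along small surfaces}
The first lemma finds a level set whose area is quadratic in an $L^2$ error.

\begin{lem}\label{lem:level}
Given $\Lambda\geq1$, there are $c(\Lambda),C(\Lambda)>0$ so that the following holds. Let $a\in(0,1)$, $\e>0$, and $K\geq0$. Let $f$ be a locally Lipschitz function on a Riemannian $3$-manifold, put $P(s)=|\{f=s\}|$, and let $V:[a,2a]\to\R$ be monotone. Suppose
\begin{enumerate}[label=(\roman*)]
\item $|\nabla f|\leq K+q$ on $\{a<f<2a\}$, where $\int q^2\leq\Lambda\e$,
\item $|\{s<f\leq s'\}|\leq|V(s')-V(s)|$ whenever $s<s'$,
\item $|V|^{2/3}\leq\Lambda(P+\e^2)$ almost everywhere,
\item $K\sup|V|^{1/3}\leq c(\Lambda)a$.
\end{enumerate}
Then $P(s)\leq C(\Lambda)a^{-4}\e^2$ for a set of $s\in(a,2a)$ of positive measure.
\end{lem}

\begin{proof}
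Suppose $P\geq\beta^{2/3}$ almost everywhere, for some $\beta\geq\e^3$. Put $\omega=(\beta+|V|)^{-2/3}$. By (iii) we have $1\leq CP\omega$. Integrate in $s$ and apply the coarea formula on $G=\{a<f<2a,\ \nabla f\neq0\}$ to obtain
\[
a\leq C\int_G\omega(f)|\nabla f|\leq CK\int_G\omega(f)+C\sqrt\e\Big(\int_G\omega(f)^2\Big)^{1/2}.
\]
The push-forward under $f$ of the volume measure of $G$ is absolutely continuous, and by (ii) its density is at most $|V'|$. Changing variables from $s$ to $V$ gives
\[
a\leq CK\sup|V|^{1/3}+C\sqrt\e\,\beta^{-1/6}.
\]
By (iv), the first term is at most $a/2$. Hence $\beta\leq Ca^{-6}\e^3$.
\end{proof}

The second lemma shows that a set of small area barely lengthens paths, once a little more is removed.

\begin{lem}\label{lem:path}
Given $\delta,T>0$, there are $c,C>0$ so that the following holds. If $Z\subset\Cy_T$ is relatively closed and has area $|Z|\leq c$, then there is a connected open set $W\subset\Cy_T\setminus Z$ with
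\[
|\partial W|\leq C|Z|,\qquad|\Cy_T\setminus W|\leq C|Z|^{3/2},\qquad d_W\leq d+\delta.
\]
\end{lem}

\begin{proof}
Call a pair of points \emph{blocked} if a minimizing geodesic between them meets $Z$. A geodesic which meets a ball $B_r$ and leaves $B_{2r}$ has length at least $r$ inside $B_{2r}$. The segment inequality \cite[Theorem 2.11]{CC} bounds the integral of this length over all pairs by $C|B_{2r}|$. So the pairs whose geodesic meets $B_r$ have measure at most $Cr^2$. Covering $Z$ by balls, the blocked pairs have measure at most $C|Z|$.

Fix a small $\ell>0$, and partition $\Cy_T$ into finitely many cells of positive volume and diameter at most $\ell^2$. Choose a point $p_k$ in each cell, uniformly and independently. If $c$ is small, Markov's inequality gives a choice for which no pair $(p_k,p_l)$ is blocked and the set
\[
B=\{p:(p_k,p)\text{ is blocked for some }k\}
\]
has volume at most $C|Z|$.

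Let $\Gamma$ be a graph of minimizing segments joining those $p_k,p_l$ with $d(p_k,p_l)\leq2\ell$. Let $f$ be the distance from $\Gamma$ in the length metric of $\Cy_T\setminus Z$. Since $f\leq\ell^2$ outside $B$, the coarea formula gives $s\in(\ell,2\ell)$ with $|\{f=s\}|\leq C|Z|$. Set $W=\{f<s\}$. Then $\partial W\subset Z\cup\{f=s\}$ and $\Cy_T\setminus W\subset B$. The first two estimates follow, using the relative isoperimetric inequality for the second.

Each point of $W$ is joined within $W$ to some $p_k$ by a path of length at most $4\ell$. To join $p_k$ to $p_l$, divide a minimizing geodesic into at most $C(T)/\ell$ pieces of length at most $\ell$, and replace each division point by the chosen point of its cell. This produces a path in $\Gamma$ and shows $d_W\leq d+C(T)\ell$. Take $\ell$ small.
\end{proof}

\section{Conformal Estimates}\label{sec:conf}

In this section we construct a scalar flat manifold of small mass which contains a conformal copy of a long piece of $\widetilde M$. We first show that $\Sigma$ is nearly round. Integrals and derivatives on $\Sp^2$ refer to the round metric.

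\begin{lem}\label{lem:round}
There is a conformal identification of $\Sigma$ with $\Sp^2$ under which $g|_\Sigma=e^{2v}g_{\Sp^2}$ and
\[
\|e^v-1\|_{L^4(\Sp^2)}\leq C\sqrt\e,\qquad\int_{\Sp^2}(e^v-1)\geq-C\e.
\]
\end{lem}

\begin{proof}
The second estimate follows from the first, since $2(e^v-1)=(e^{2v}-1)-(e^v-1)^2$ and $\int e^{2v}\geq4\pi-\e$.

Start with any conformal identification. Let $e^w$ be a first eigenfunction of the form \eqref{eq:stable}, scaled so that $\int_{\Sp^2}w=0$. Since $K_\Sigma e^{2v}=1-\Delta v$, we have
\[
\sigma:=1-\Delta(v+w)-e^{2v}\geq|\nabla w|^2,\qquad\int_{\Sp^2}\sigma=4\pi-|\Sigma|\leq\e.
\]
Let $G$ be the mean zero Green's operator of $-\Delta$, with kernel $-\frac1{2\pi}\log|\theta-\theta'|$ plus a constant. Let $\bar v$ be the mean of $v$. Then
\[
v=f+b,\qquad f=\bar v+Ge^{2v},\qquad b=G\sigma-w.
\]
Jensen's inequality bounds $\int\exp(|G\sigma|/\e)$, and Trudinger's inequality bounds $\int\exp(|w|/\sqrt\e)$. Consequently,
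\begin{equation}\label{eq:b}
\|e^b-1\|_{L^4}+\|e^{2b}-1\|_{L^4}\leq C\sqrt\e.
\end{equation}
Since $Ge^{2v}\geq-C$ and $\int e^{2v}\leq4\pi$, it follows that $\bar v\leq C$. As in Brezis--Merle \cite{BM}, Jensen's inequality also gives, for discs $D'\Subset D$,
\begin{equation}\label{eq:BM}
\int_De^{2v}\leq1\quad\Longrightarrow\quad\|\exp(2Ge^{2v})\|_{L^4(D')}+\|e^{2v}\|_{L^2(D')}\leq C(D,D').
\end{equation}
Here the first bound holds because $8/(2\pi)<2$, and the second then follows from \eqref{eq:b}.

Now consider a sequence with $\e\to0$. Normalize a stereographic coordinate by a translation and a dilation so that the largest $g$-area of a unit disc in $\mathbb C$ is $1$ and is attained at the origin. By \eqref{eq:b} and \eqref{eq:BM}, that disc has area at most $Ce^{2\bar v}$, so $\bar v\geq-C$. Hence $f$ is bounded in $L^1(\Sp^2)$, and
\begin{equation}\label{eq:f}
-\Delta f=e^{2v}-|\Sigma|/4\pi
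\end{equation}
is bounded in $L^2_{loc}(\mathbb C)$. A subsequence of $f$ converges locally uniformly on $\mathbb C$ to a function $f_\infty$ for which $e^{2f_\infty}g_{\Sp^2}$ has curvature $1$ and finite area. By Chen--Li \cite{CL}, every such metric on $\mathbb C$ is a M\"obius pullback of $g_{\Sp^2}$. It has area $4\pi$, so no area is lost, and $e^{2v}\to e^{2f_\infty}$ in $L^1(\Sp^2)$.

From here on, use an identification satisfying Hersch's balancing condition $\int\theta\,e^{2v}=0$ \cite{Her}. By the previous paragraph, $e^{2v}$ is $o(1)$-close in $L^1$ to the Jacobian of a M\"obius map. That Jacobian has center of mass $o(1)$, so the map is close to an isometry, and $e^{2v}\to1$ in $L^1$. Now \eqref{eq:BM} applies on all small discs and bounds $e^{2v}$ in $L^2(\Sp^2)$. Thus $Ge^{2v}\to0$ uniformly, $\bar v\to0$, and $\|f\|_\infty\to0$.

To obtain the rate, write $e^{2v}=1+2f+F$. By \eqref{eq:b}, $\|F\|_{L^2}\leq C\sqrt\e+C\|f\|_\infty^2$. Equation \eqref{eq:f} reads $(-\Delta-2)f=F+O(\e)$. The balancing condition says that $2f+F$ is orthogonal to the kernel of $-\Delta-2$. Therefore
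\[
\|f\|_\infty\leq C\|f\|_{W^{2,2}}\leq C\sqrt\e+C\|f\|_\infty^2.
\]
So $\|f\|_\infty\leq C\sqrt\e$ for small $\e$, and \eqref{eq:b} finishes the proof.
\end{proof}

We can now describe the gluing. Identify $\Sigma$ with $\Sigma_0$. Let $\Omega\subset H_0$ be the compact region between $\Sigma$ and a lift $\Sigma_{-k}$ at distance more than $1/\e$. For $\phi\in C^\infty(\Omega)$, multiply $\phi^2$ by an $\e$-Lipschitz cutoff which equals $1$ on $\Sigma$ and vanishes near $\Sigma_{-k}$. Applying \eqref{eq:min} to the superlevel sets of the product gives the trace inequality
\begin{equation}\label{eq:trace}
\int_\Sigma\phi^2\,dA_g\leq\int_\Omega\big(|\nabla\phi^2|+\e\phi^2\big)\,dV_g.
\end{equation}

Let $\mathbb E=\{y\in\R^3:|y|\geq1\}$, and form $N=\Omega\cup_\Sigma\mathbb E$ using Lemma \ref{lem:round}. Choose a smooth $\psi>0$ on $\mathbb E$ with $\psi^2=e^{v(y/|y|)}/|y|$ near $\Sp^2$ and $\psi=1$ for $|y|\geq2$. Let $h=g$ on $\Omega$ and $h=\psi^4|dy|^2$ on $\mathbb E$. Near $\Sp^2$, the latter metric is $e^{2v}(dt^2+g_{\Sp^2})$ with $t=\log|y|$. So the two sides induce the same metric on $\Sigma$, and $\Sigma$ is minimal from both.

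Consider functions $\phi$ on $N$ with $\nabla\phi\in L^2$ and $\phi-\phi_\infty\in L^6$ for a constant $\phi_\infty$. Put $\Phi=\psi\phi$ on $\mathbb E$, where integrals of $\Phi$ will be Euclidean, and set
\begin{gather*}
\mathcal Q(\phi)=\int_N(8|\nabla\phi|^2+R_h\phi^2)\,dV_h,\\
\mathcal I=\int_\Omega(8|\nabla\phi|^2+2\phi^2)\,dV_g,\qquad\mathcal D=\int_\Omega(2|\nabla\phi|-|\phi|)^2\,dV_g.
\end{gather*}
The next estimate is the source of the mass bound.

\begin{lem}\label{lem:Q}
Every such function satisfies
\[
\mathcal Q(\phi)\geq\e\mathcal I+\mathcal D+\int_{\mathbb E}|\nabla\Phi|^2-C\e\phi_\infty^2.
\]
\end{lem}

\begin{proof}
On $\mathbb E$ we have $R_h=-8\psi^{-5}\Delta\psi$, and the radial derivative of $\psi$ on $\Sp^2$ is $-\psi/2$. Integrating by parts there, and using $R_g\geq2$ on $\Omega$, gives
\begin{equation}\label{eq:Q}
\mathcal Q(\phi)\geq\mathcal I+8\int_{\mathbb E}|\nabla\Phi|^2-4\int_{\Sp^2}\Phi^2.
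\end{equation}
Completing the square yields $\mathcal I=2\mathcal D+4\int_\Omega|\nabla\phi^2|$. On $\Sigma$ we have $\phi^2dA_g=e^v\Phi^2dA_{\Sp^2}$. Hence \eqref{eq:trace} implies
\[
(1+2\e)\mathcal I\geq2\mathcal D+4\int_{\Sp^2}e^v\Phi^2.
\]
Since $(1-\e)/(1+2\e)\geq1-3\e$, we obtain
\[
\mathcal Q(\phi)\geq\e\mathcal I+\mathcal D+8\int_{\mathbb E}|\nabla\Phi|^2+4\int_{\Sp^2}\kappa\Phi^2,\qquad\kappa=(1-3\e)e^v-1.
\]
By Lemma \ref{lem:round}, $\|\kappa\|_{L^2}\leq C\sqrt\e$ and $\int\kappa\geq-C\e$. Expand $\Phi^2$ about $\phi_\infty$ and use the Euclidean trace inequality
\begin{equation}\label{eq:L4}
\|\Phi-\phi_\infty\|_{L^4(\Sp^2)}\leq C\|\nabla\Phi\|_{L^2(\mathbb E)}.
\end{equation}
The result is
\[
\int_{\Sp^2}\kappa\Phi^2\geq-C\e\phi_\infty^2-C\sqrt\e\,|\phi_\infty|\,\|\nabla\Phi\|_{L^2}-C\sqrt\e\,\|\nabla\Phi\|_{L^2}^2,
\]
and Young's inequality completes the proof.
\end{proof}

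Minimizing $\mathcal Q$ produces the desired metric.

\begin{lem}\label{lem:mass}
There are a positive function $\phi$ on $N$ with $\phi_\infty=1$ and a smooth metric $\bar g$ with $(1-\e)\phi^4h\leq\bar g\leq(1+\e)\phi^4h$ such that the following hold. The metric $\bar g$ is scalar flat and asymptotically flat, $\partial N$ is minimal, and the mass $m$ of $\bar g$ satisfies
\begin{equation}\label{eq:mass}
m+\mathcal D+\int_{\mathbb E}|\nabla\Phi|^2\leq C\e,\qquad\int_\Omega\phi^2\,dV_g\leq4\pi+o(1).
\end{equation}
\end{lem}

\begin{proof}
The mean curvatures along $\Sigma$ agree. So Miao's smoothing \cite[Proposition 3.1]{Mia} gives smooth metrics $h_\eta$ which equal $h$ outside an $\eta$-collar of $\Sigma$, converge uniformly to $h$, and have scalar curvature bounded independently of $\eta$. Let $\mathcal Q_\eta$ be the corresponding forms.

For fixed $g$, the quantity $\mathcal E=\e\mathcal I+\int_{\mathbb E}|\nabla\Phi|^2+\e\phi_\infty^2$ controls the squared $W^{1,2}$ norm of $\phi$ near $\Sigma$. We may therefore fix $\eta$ so that $(1-\e)h\leq h_\eta\leq(1+\e)h$ and $|\mathcal Q_\eta-\mathcal Q|\leq\e\mathcal E$. Lemma \ref{lem:Q} gives
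\begin{equation}\label{eq:Qeta}
\mathcal Q_\eta(\phi)\geq\mathcal D+\tfrac12\mathcal E-C\e\phi_\infty^2.
\end{equation}

Thus $\mathcal Q_\eta$ has a minimizer $\phi$ subject to $\phi_\infty=1$. It solves $-8\Delta\phi+R_{h_\eta}\phi=0$ with Neumann conditions. Since $|\phi|$ also minimizes, the maximum principle shows that $\phi>0$. The metric $\bar g=\phi^4h_\eta$ is scalar flat with minimal boundary, and $\phi=1+m/(2|y|)+O(|y|^{-2})$ at infinity. Integration by parts gives $\mathcal Q_\eta(\phi)=-16\pi m$. Since $m\geq0$ by Theorem \ref{thm:BKKS}, the first estimate follows from \eqref{eq:Qeta}.

We also get $\mathcal E\leq C\e$, and so $\mathcal Q(\phi)\leq C\e^2$. By \eqref{eq:Q} and \eqref{eq:L4}, $\mathcal I\leq16\pi+o(1)$. Finally, $\mathcal I=2\|2\nabla\phi\|_{L^2(\Omega)}^2+2\|\phi\|_{L^2(\Omega)}^2$, and these two norms differ by at most $\sqrt{\mathcal D}$. This gives the second estimate.
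\end{proof}

On the round cylinder, $\phi^2=e^t$ is the Euclidean radius. With this in mind, define $r=\min(\phi^2,1)$ on $\Omega$ and $r=1$ on $N\setminus\Omega$. This function may jump across $\Sigma$.

\begin{cor}\label{cor:r}
With respect to $\bar g$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item Away from $\Sigma$, $|\nabla r|\leq1+C\e+q$, where $q$ vanishes outside $\{r<1\}$ and $\int q^2\leq C\e$.
\item $\int_{\{r<1\}}r^{-2}\leq4\pi+o(1)$.
\item $|\Sigma|\leq C$. For $\lambda<1$, the set $S_\lambda=\Sigma\cap\{r\leq\lambda\}$ has area at most $C(\lambda)\e^2$, both for $\bar g$ and for $g_{\Sp^2}$.
\end{enumerate}
\end{cor}

\begin{proof}
In the metric $\phi^4g$, the gradient of $\phi^2$ has length $2|\nabla\phi|_g/\phi$ and the volume form is $\phi^6dV_g$. Since
\[
\int_{\Omega\cap\{\phi<1\}}(2|\nabla\phi|_g/\phi-1)^2\phi^6\,dV_g\leq\mathcal D,
\]
items (i) and (ii) follow from \eqref{eq:mass}. On $\Sigma$ we have $\phi^2=e^{-v}\Phi^2$, and the area form of $\phi^4g$ is $\Phi^4dA_{\Sp^2}$. Both $\Phi-1$ and $e^v-1$ have $L^4$ norm at most $C\sqrt\e$. Chebyshev's inequality bounds the round area of $S_\lambda$, and the inequality $\Phi^4\leq8+8(\Phi-1)^4$ gives the rest of (iii).
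\end{proof}

\section{Excision Estimates}\label{sec:exc}

We now turn the small mass into coordinates. Let $u=(u^1,u^2,u^3)$ be given by Theorem \ref{thm:BKKS} on the exterior region $N'$ of $(N,\bar g)$. Points of its target are denoted by $z$.

\begin{lem}\label{lem:X}
For each $a\in(0,\frac18]$ there is a connected open set $X_a\subset\R^3$, with bounded complement, such that
\[
|\partial X_a|\leq Ca^{-4}\e^2,\qquad|\R^3\setminus X_a|\leq Ca^{-6}\e^3.
\]
Near $\overline{X_a}$, the map $u$ has a smooth right inverse $J_a$, with values in the interior of $N'$, which satisfies $\big|J_a^*\bar g-|dz|^2\big|\leq Ca$. The set $J_a(X_a)$ contains a neighborhood of infinity and has boundary $J_a(\partial X_a)$. Moreover, $J_a=J_{a'}$ on $X_a\cap X_{a'}$.
\end{lem}

\begin{proof}
Let $f$ be the Hilbert--Schmidt norm of the matrix $(\langle\nabla u^k,\nabla u^l\rangle-\delta^{kl})$. It tends to zero at infinity. It is at least $1$ on $\partial N'$, where the Neumann condition makes $du$ singular. Theorem \ref{thm:BKKS} and \eqref{eq:mass} give $\int_{\{f\leq1/4\}}|\nabla f|^2\leq C\e$.

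For $0<s\leq\frac14$, the restriction of $u$ to $\{f\leq s\}$ is proper, and its Jacobian has absolute value at least $\frac12$. Let $n_s(z)$ count the preimages of $z$ in this set. Then $n_s$ is locally constant away from $u(\{f=s\})$ and equals $1$ near infinity. For regular $s$, Stokes' theorem bounds the total variation of $n_s$ by $CP(s)$, where $P(s)=|\{f=s\}|$. As $n_s$ is integer valued, the Sobolev inequality gives
\[
\int_{\R^3}|n_s-1|\leq\int_{\R^3}|n_s-1|^{3/2}\leq CP(s)^{3/2}.
\]
Lemma \ref{lem:level} therefore applies with $K=0$ and $V(s)=2\int(n_s-1)$. It yields $s\in(a,2a)$ with $P(s)\leq Ca^{-4}\e^2$.

Cover $u(\{f=s\})$ by finitely many open balls whose squared radii sum to at most $Ca^{-4}\e^2$. Let $X_a$ be the unbounded component of the complement of their closures. Then $n_s=1$ near $\overline{X_a}$, and we let $J_a(z)$ be the unique preimage of $z$ in $\{f\leq s\}$. The stated properties follow. The last one holds because the sublevel sets of $f$ are nested.
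\end{proof}

The next step identifies the conformal factor. Minimality of $\Sigma$ forces $r$ to nearly vanish somewhere in the coordinate region, and the sharp constant in Corollary \ref{cor:r}(ii) then determines $r$.

\begin{lem}\label{lem:radius}
Along any sequence with $\e\to0$, one can add constant vectors to the maps $u$ so that, for each fixed $a$, the functions $r\circ J_a$ converge to $|z|$ in measure on the unit ball $B_1$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:X}, it suffices to prove the convergence for $a=\e^{1/4}$. Write $X$ and $J$ for this choice, so that $|\partial X|\leq C\e$. Let $\rho=r\circ J$ on $X$ and $\rho=1$ elsewhere. By Corollary \ref{cor:r}, the set $\{\rho<1\}$ has bounded volume, and the distributional derivative of $\rho$ satisfies
\begin{equation}\label{eq:BV}
|D\rho|\leq(1+o(1))\mathbf 1_{\{\rho<1\}}\,dz+\mu,\qquad\mu(\R^3)\to0.
\end{equation}
The measure $\mu$ accounts for $q$ and for the jumps along $\partial X$ and $J^{-1}(\Sigma)$. The last of these has size at most $C(1-\lambda)+C(\lambda)\e^2$ for every $\lambda<1$.

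Choose $\ell\to0$ with $\mu(\R^3)/\ell^3\to0$, and let $\tilde\rho$ be the average of $\rho$ over balls of radius $\ell$. Then $\tilde\rho$ is $(1+o(1))$-Lipschitz, and $\|\rho-\tilde\rho\|_{L^1(\R^3)}\leq C\ell\to0$.

We claim that $\inf\tilde\rho\to0$. Otherwise $\tilde\rho\geq3s$ along a subsequence, for a fixed $s\in(0,\frac14)$, and so $|\{\rho<2s\}|\to0$. By \eqref{eq:BV} and the coarea formula, there are levels $s'\in(s,2s)$ for which $J(X)\cap\{r=s'\}$ has $\bar g$-area $o(1)$. The set
\[
U=\Omega\cap J(X)\cap\{r>s'\}
\]
is relatively open in $H_0$, because $J(\overline X)$ misses $\partial N$. Its relative boundary has $\bar g$-area $o(1)$ and lies where $\phi^2\geq s$. So this boundary also has $g$-area $o(1)$, and \eqref{eq:min} gives
\begin{equation}\label{eq:contra}
|U\cap\Sigma|_g\to0.
\end{equation}

On the other hand, consider the rays $\{\lambda\theta:\lambda\geq1\}$ in $\mathbb E$. The Cauchy--Schwarz inequality gives
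\[
\sup_{\lambda\geq1}|\Phi(\lambda\theta)-1|^2\leq\int_1^\infty|\nabla\Phi(\lambda\theta)|^2\lambda^2\,d\lambda.
\]
By \eqref{eq:mass}, $\Phi\geq\frac12$ on the whole ray for all $\theta$ outside a set of measure $C\e$. Where $\Phi\geq\frac12$, radial projection to $\Sp^2$ increases $\bar g$-areas by at most a constant factor. Hence, outside a set of directions of measure $o(1)$, the ray misses $J(\partial X)$ and so lies entirely in $J(X)$. The set $S_{1/2}$ is also small, so $\Sigma\setminus U$ has round area $o(1)$. Lemma \ref{lem:round} now gives $|U\cap\Sigma|_g\to4\pi$. This contradicts \eqref{eq:contra} and proves the claim.

Translate so that $\tilde\rho(0)\to0$. Any subsequential limit $\rho_\infty$ of $\tilde\rho$ is $1$-Lipschitz and is also a limit of $\rho$ in $L^1_{loc}$. It satisfies $0\leq\rho_\infty\leq|z|$. Fatou's lemma and Corollary \ref{cor:r}(ii) give
\[
\int_{B_1}\rho_\infty^{-2}\leq4\pi=\int_{B_1}|z|^{-2}.
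\]
Therefore $\rho_\infty=|z|$ on $B_1$.
\end{proof}

A second cut makes this convergence uniform, again at a cost of order $\e^2$.

\begin{proof}[Proof of Theorem \ref{thm:chart}]
Constants may now depend on $\delta$ and $T$. The annulus $A=\{e^{-2T-3}<|z|<e^{-1}\}$ with the metric $|z|^{-2}|dz|^2$ is isometric to $\Cy_{T+1}$. Fix $a$ much smaller than $\delta e^{-2T-3}$, and set
\[
f=\min\big(\big|r\circ J_a-|z|\big|,\,3a\big)\quad\text{on}\quad(A\cap X_a)\setminus J_a^{-1}(S_{1/2}).
\]
Since $|z|<e^{-1}$, we have $f=3a$ wherever $r\circ J_a>\frac12$. So $f$ does not jump across $J_a^{-1}(\Sigma)$ and is locally Lipschitz. Corollary \ref{cor:r} gives $|\nabla f|\leq4+Cq\circ J_a$.

Let $V(s)=|A\setminus\{f\leq s\}|$. By Lemma \ref{lem:radius}, $V$ tends to zero uniformly on $[a,2a]$ as $\e\to0$. The boundary of $\{f<s\}$ in $A$ is contained in
\[
\{f=s\}\cup\partial X_a\cup J_a^{-1}(S_{1/2}),
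\]
and the last two sets have area at most $C\e^2$. Thus the relative isoperimetric inequality in $A$ verifies hypothesis (iii) of Lemma \ref{lem:level}. For small $\e$, that lemma gives $s\in(a,2a)$ such that $W_0=\{f<s\}$ satisfies $|\partial W_0\cap A|\leq C\e^2$. We also have $|A\setminus W_0|=o(1)$.

On $W_0$, the map $J_a$ takes values in $\Omega\subset\widetilde M$, and $\phi^2\circ J_a$ differs from $|z|$ by at most $2a$. Hence $J_a^*g$ agrees with $|z|^{-2}|dz|^2$ up to a factor $1+O(ae^{2T+3}+\e)$. This is (i), with $J=J_a$.

Finally, cover $\partial W_0\cap\overline{\Cy_T}$ by finitely many open balls whose squared radii sum to at most $C\e^2$. Apply Lemma \ref{lem:path} to the union of their boundary spheres. The resulting set $W$ satisfies (ii) and (iii). It is connected and has almost full volume, so it lies outside the balls and meets $W_0$. Therefore $\overline W\subset W_0$.
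\end{proof}

\section{Convergence to a Quotient of the Cylinder}\label{sec:conv}

In this section we prove Theorem \ref{thm:main}. After taking double covers where needed, $M_i=\Sp^2\times\Sp^1$ and $|M_i|\leq V_0$ for some $V_0$. Theorem \ref{thm:chart} provides pairs $(W_i,J_i)$ with $T_i\to\infty$, $\delta_i\to0$, and $|\partial W_i|+|\Cy_{T_i}\setminus W_i|\to0$. We pass to subsequences freely, and omit the index $i$ from $\tau$, $\Sigma_j$, and $H_j$.

For fixed $R$, call a sequence of open sets $W_i'\subset W_i\cap\Cy_R$ \emph{full} if $|\partial W_i'|+|\Cy_R\setminus W_i'|\to0$. Call it \emph{taut} if, in addition, the sets are connected and $\sup(d_{W_i'}-d)\to0$. Given relatively closed sets $Z_i$ of area $o(1)$, Lemma \ref{lem:path} applied to $Z_i\cup\partial W_i$ gives a taut sequence avoiding $Z_i$.

We first locate the lifts of $\Sigma$ in these coordinates. Put $A_{i,j}=W_i\cap J_i^{-1}(H_j)$. As $j$ increases, $|A_{i,j}|$ increases from $0$ to $|W_i|$ in steps of size at most $2V_0$.

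\begin{lem}\label{lem:slice}
There is a universal constant $C_0$ so that the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $|A_{i,j_i}|-4\pi T_i\to\alpha\in\R$, then a subsequence of $A_{i,j_i}$ converges in $L^1_{loc}$ to a half-cylinder $\{\pm t<c\}$ with $|4\pi c-\alpha|\leq C_0$.
\item If $A_{i,j_i}$ converges to a half-cylinder bounded by $\{t=c\}$, and $W_i'$ is full in $\Cy_R$ with $R>|c|$, then for each $\eta>0$,
\[
\big|\Sigma_{j_i}\setminus J_i(W_i'\cap\{|t-c|<\eta\})\big|\to0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The perimeter of $A_{i,j_i}$ in $\Cy_{T_i}$ is at most $4\pi+o(1)$. Let $a(t)$ be the area of its slice at height $t$. The total variation of $a$ is less than $5\pi$. So $a$ passes at most once between values below $\pi/2$ and values above $7\pi/2$. The isoperimetric inequality on $\Sp^2$ also gives $\int\min(a,4\pi-a)\,dt\leq C$. Together, these show that $A_{i,j_i}$ differs from some $\{\pm t<c_i\}\cap\Cy_{T_i}$ by a set of universally bounded volume.

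A subsequential limit $A$ therefore differs from a half-cylinder by bounded volume, and has perimeter at most $4\pi$. The function $\mathbf 1_A$ jumps on almost every vertical line. Its vertical derivative thus accounts for all of the perimeter, so $A$ is itself a half-cylinder. This proves (i).

For (ii), apply lower semicontinuity of perimeter to $A_{i,j_i}\cap W_i'$ in the slab $\{|t-c|<\eta\}$. It shows that $\Sigma_{j_i}$ meets $J_i(W_i'\cap\{|t-c|<\eta\})$ in area at least $4\pi-o(1)$. But $|\Sigma_{j_i}|\leq4\pi$.
\end{proof}

After relabeling the lifts and possibly reflecting $t$, we may assume that $|A_{i,0}|-4\pi T_i$ is bounded and $A_{i,0}\to\{t<c\}$. We consider two choices of integers $k_i\geq1$. The first is the least integer with $|A_{i,k_i}|\geq|A_{i,0}|+2C_0+1$. The second is $k_i=1$. In both cases Lemma \ref{lem:slice} gives
\[
A_{i,k_i}\to\{t<c+L\},\qquad0\leq L<\infty,
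\]
and $L>0$ for the first choice. Set $\gamma_i=\tau^{k_i}$. For $n\in\mathbb Z$, let $F_{i,n}=J_i^{-1}\gamma_i^nJ_i$, a partially defined map from $W_i$ to $W_i$. Put
\[
Z_{i,n}=\partial W_i\cup\Big(W_i\cap J_i^{-1}\gamma_i^{-n}J_i\big(\partial W_i\cap\overline{\Cy_{T_i-1}}\big)\Big).
\]
This set is relatively closed and has area $o(1)$. Next we show that the deck transformations converge to screw motions.

\begin{lem}\label{lem:deck}
There is an isometry $\iota(\theta,t)=(O\theta,t+L)$, with $O\in SO(3)$, such that $F_{i,n}\to\iota^n$ locally in measure for every $n$. If $W_i'$ is taut and avoids $Z_{i,n}$, then $F_{i,n}$ is defined on $W_i'$ for large $i$, and $\sup_{W_i'}d(F_{i,n},\iota^n)\to0$.
\end{lem}

\begin{proof}
Let $W_i'$ be taut and avoid $Z_{i,n}$. Suppose there are points $p_i\in W_i'$ at which $F_{i,n}$ is defined and stays bounded. Take a path of bounded length in $W_i'$ starting at $p_i$. Its image under $\gamma_i^nJ_i$ cannot leave $J_i(W_i\cap\Cy_{T_i-1})$: it is too short to reach $|t|=T_i-1$, and any other exit would come from a point of $Z_{i,n}$. Hence $F_{i,n}$ is defined on all of $W_i'$, and there
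\begin{equation}\label{eq:lip}
d(F_{i,n}p,F_{i,n}p')\leq d(p,p')+o(1).
\end{equation}

For $n=\pm1$ and large $R$, such points $p_i$ exist. Indeed, $\gamma_i\Sigma_0=\Sigma_{k_i}$, and by Lemma \ref{lem:slice}(ii) both spheres lie in $J_i(W_i')$ up to area $o(1)$. By \eqref{eq:lip} and a diagonal argument in $R$, the maps $F_{i,\pm1}$ converge locally in measure to $1$-Lipschitz maps of $\Cy$. They are mutually inverse and distort volume by a factor $1+o(1)$. So their limits are mutually inverse isometries $\iota^{\pm1}$. Composition gives convergence in measure for all $n$. This supplies the points $p_i$ for every $n$ and $R$, and \eqref{eq:lip} gives uniform convergence.

Since $\gamma_iH_0=H_{k_i}$, the isometry $\iota$ maps $\{t<c\}$ onto $\{t<c+L\}$. It thus has the stated form with $O\in O(3)$. To check orientation, regard $F_{i,1}$ on $W_i'$ as a map to $\R^4$, extended by zero. Its jump has total size $o(1)$, so $dF_{i,1}$ converges weakly in $L^2$ to $d\iota$. The norms also converge, so the convergence is strong. As $W_i$ is connected, $F_{i,1}$ preserves orientation, and hence so does $\iota$.
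\end{proof}

It remains to descend to the quotient.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $L>0$, as holds for the first choice of $k_i$. Let $\widehat M_i=\widetilde M_i/\langle\gamma_i\rangle$, with projection $\varpi_i$, and write $P_i=\varpi_i\circ J_i$. Let $Y=Y_{O,L}$, let $D$ be its diameter, and write $[p]$ for the image of $p\in\Cy$ in $Y$. Fix $R=L+D+3$, $R'=R+D+3$, and an integer $K$ with $KL>R'+|c|$.

\emph{The set $E_i$.} By Lemma \ref{lem:deck}, $A_{i,nk_i}\to\{t<c+nL\}$. Lemma \ref{lem:slice}(ii) then shows that the spheres $\Sigma_{\pm Kk_i}$ meet $J_i(W_i\cap\Cy_{R'})$ in area $o(1)$. Hence
\[
U_i=W_i\cap\Cy_{R'}\cap J_i^{-1}\big(\operatorname{int}H_{Kk_i}\setminus H_{-Kk_i}\big)
\]
is full in $\Cy_{R'}$. By construction, $\gamma_i^nJ_i(\overline{U_i})$ meets $J_i(U_i)$ only if $|n|\leq2K$. Put $B_i=J_i(\partial U_i\cap\overline{\Cy_{R'-1}})$. Choose a taut sequence $W_i'$ in $\Cy_R$ which avoids $\partial U_i$, and also avoids $Z_{i,n}$ and $J_i^{-1}\gamma_i^nB_i$ for $|n|\leq2K$. Then $W_i'\subset U_i$. We define
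\[
E_i=P_i(W_i').
\]
This set is open, connected, and disjoint from $\varpi_i(B_i)$. A path in $W_i'$ from a point $p$ to $F_{i,1}p$ projects to a generator of $\pi_1(\widehat M_i)$.

\emph{Boundary area.} The set $\partial E_i$ lies in the image of $\partial W_i'$ and of the ends $\overline{W_i'}\cap\{t=\pm R\}$. For all $\theta$ outside a set of measure $o(1)$, the segment $\{\theta\}\times[R-1,R)$ has two properties. It misses both $\partial W_i'$ and the preimage of $\partial W_i'$ under $F_{i,-1}$, and it contains a point $p\in W_i'$ with $F_{i,-1}p\in W_i'$. Such a segment lies in $W_i'$, and its image under $F_{i,-1}$ lies in $W_i'\cap\Cy_{R-L/2}$. Therefore $P_i(\theta,R)\in E_i\cup P_i(\partial W_i')$. The other end is treated with $F_{i,1}$, and we conclude that $|\partial E_i|\to0$.

\emph{Distances.} We claim that, uniformly for $p,p'\in W_i'$,
\begin{equation}\label{eq:dist}
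d_{E_i}(P_ip,P_ip')=d_Y([p],[p'])+o(1).
\end{equation}
Choose $n,n'$ so that $\iota^np$ and $\iota^{n'}p'$ lie in $\Cy_{R-1}$ and realize the distance in $Y$. Then $|n|,|n'|\leq2K$. After moving $p$ and $p'$ a distance $o(1)$ within $W_i'$, we may assume that $F_{i,n}p$ and $F_{i,n'}p'$ lie in $W_i'$. Tautness gives the upper bound in \eqref{eq:dist}.

For the lower bound, take a path in $E_i$ from $P_ip$ to $P_ip'$ of length at most $D+1$, and lift it starting at $J_ip$. The lift misses $B_i$ and is too short to reach $|t|=R'-1$, so it stays in $J_i(U_i)$. It ends at $\gamma_i^nJ_ip'$ for some $|n|\leq2K$. Its length is therefore at least $d(p,F_{i,n}p')-o(1)$, and Lemma \ref{lem:deck} proves \eqref{eq:dist}. Gromov--Hausdorff convergence follows.

\emph{Measures and currents.} Fix a small $\eta>0$. Let $G_i$ be $W_i'\cap\{\eta\leq t\leq L-\eta\}$ with finitely many open balls removed, where the balls cover $\partial W_i'\cap\overline{\Cy_L}$ and their squared radii sum to $o(1)$. Then $G_i$ is compact and has bounded perimeter. By Lemma \ref{lem:deck}, $P_i$ is injective on $G_i$ for large $i$. The same lemma shows that, outside a set of volume $o(1)$, each point of $W_i'$ is mapped by some $F_{i,n}$ into $W_i'\cap\{-\eta<t<L+\eta\}$. Hence
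\[
|E_i\setminus P_i(G_i)|+|Y\setminus[G_i]|\leq C\eta+o(1).
\]
Since $P_i$ distorts volume by a factor $1+o(1)$, this gives measured Gromov--Hausdorff convergence and $|E_i|\to|Y|$.

Removing finer and finer covers of $\partial E_i$ by balls approximates $E_i$ in volume by compact subsets of bounded perimeter. So integration over $E_i$ is an integral current in the completion of $(E_i,d_{E_i})$. By \eqref{eq:dist}, we can embed this completion and $Y$ isometrically in $\ell^\infty$ so that $P_ip$ and $[p]$ are $o(1)$-close. The linear homotopy between these two maps sweeps out mass $o(1)$ over $G_i$ and over its boundary. With compatible orientations, the intrinsic flat distance \cite{SW} is thus at most $C\eta+o(1)$. Let $\eta\to0$.

\emph{Conditions (a) and (b).} Take $k_i=1$. It suffices to show that $L>0$, so suppose $L=0$. Then $\iota$ has a fixed point, and there are $p_i\in W_i$ with $d_{W_i}(p_i,F_{i,1}p_i)\to0$. This gives noncontractible loops of length $o(1)$ and contradicts (a).

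Now assume (b), with Cheeger constants at least $\Lambda>0$, and fix $S>1/\Lambda$. For $x\in M_i$, let $n_i(x)$ be the number of lifts of $x$ in $J_i(W_i\cap\Cy_S)$. Then $\int n_i\to8\pi S$, and the total variation of $n_i$ is at most $8\pi+o(1)$. The volume lower bound implies that the medians $\bar n_i$ of $n_i$ are bounded. On the other hand, every power of $\iota$ preserves $\Cy_S$, so $n_i\circ P_i\to\infty$ in measure on $\Cy_S$. Consequently,
\[
\int_{M_i}(n_i-\bar n_i)^+=\int_{J_i(W_i\cap\Cy_S)}\Big(1-\frac{\bar n_i}{n_i\circ\varpi_i}\Big)^+\longrightarrow8\pi S.
\]
The Cheeger inequality $\Lambda\int|n_i-\bar n_i|\leq\int|Dn_i|$ then gives $\Lambda S\leq1$, a contradiction. Finally, since $|E_i|\to|Y|>0$ and $|\partial E_i|\to0$, the Cheeger bound forces $|M_i\setminus E_i|\to0$.
\end{proof}

\section{Optimality of the Area Bound}\label{sec:sharp}

A bubble attached through a neck of radius $m$ costs a deficit of order $m$, while removing it costs area of order $m^2$. We make this precise.

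\begin{prop}\label{prop:sharp}
There are $T,c>0$ and, for small $m>0$, metrics $g_m$ on $\Sp^2\times\Sp^1$ with $R_{g_m}\geq2$ and $0<\e(g_m)\leq Cm$, with the following property. If $(W,J)$ satisfies (i) and (iii) of Theorem \ref{thm:chart} with $\delta=\frac12$, and $|\Cy_T\setminus W|\leq1$, then $|\partial W|\geq cm^2$.
\end{prop}

\begin{proof}
On $\Sp^2\times(\R/\mathbb Z)$, choose local coordinates $\{|\xi|<1\}$ in which $g_\Cy=\omega^4|d\xi|^2$. Let $\chi$ be a cutoff supported there and equal to $1$ for $|\xi|\leq\frac12$. Put $\mathcal L=-8\Delta+2$ and
\[
B=\frac{\chi\,m}{2\omega\sqrt{m^4+|\xi|^2}}.
\]
Conformal covariance gives $\mathcal LB=384B^5$ on $\{|\xi|<\frac12\}$. So $\mathcal LB\geq62B^5-C_1m$ everywhere. Solve $\mathcal Lf=62B+C_1m$. Since $\|B\|_{L^2}\leq Cm$, we have $0\leq f\leq C_2m$. The function $U=1+B+f$ satisfies
\[
\mathcal LU\geq2+62(B+B^5)\geq2(1+B)^5\geq2(1+C_2m)^{-5}U^5.
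\]
Hence $g_m=(1+C_2m)^{-5}U^4g_\Cy$ has scalar curvature at least $2$. Its deficit is at most $Cm$ because $U\geq1$, and is positive by the rigidity theorem. Call the lifts of $\{|\xi|<m\}$ \emph{bubbles}. Each has volume at most $C$ and boundary area at most $Cm^2$. Outside them, $g_m$ is uniformly comparable to $g_\Cy$.

Fix $T$ large, and suppose $|\partial W|=o(m^2)$ along a sequence $m\to0$. The preimage of a bubble in $W$ has perimeter $o(1)$ and fills less than half of $\Cy_T$. So its volume is $o(1)$. By (i) and (iii), after a deck translation $J(W\cap\Cy_1)$ lies in $\Cy_{R_0}\subset\widetilde M$ for a universal $R_0$. It has a definite amount of volume outside the bubbles.

Apply Lemma \ref{lem:path} in $\Cy_{R_0}$ to the union of $Z=J(\partial W\cap\overline{\Cy_{T-1}})$ and the boundaries of the bubbles. It follows that all but volume $o(1)$ of a fixed lift of $\{\frac14<|\xi|<\frac12\}$ is joined to $J(W\cap\Cy_1)$ by paths which avoid $Z$ and have universally bounded length. For large $T$, these paths stay in $J(W\cap\Cy_{T/2})$.

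On the shell $\{m^2<|\xi|<2m^2\}$, the metric $g_m$ is comparable to $m^{-4}|d\xi|^2$. So $J(W)$ fills a vanishing fraction of this shell. Thus, in all but a measure $o(1)$ of directions, there is a radial segment from a point of $J(W\cap\Cy_{T/2})$ to a point of the shell outside $J(W)$. These segments have universally bounded $g_m$-length, so for large $T$ they must meet $Z$. Finally, $U^4|\xi|^2\geq cm^2$ for $m^2\leq|\xi|\leq\frac12$. Radial projection therefore gives $|Z|_{g_m}\geq cm^2$, a contradiction.
\end{proof}

\end{document}
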